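\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\enm}{End}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\hmm}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\dc}{\mathsf{D}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\z}{\mathbf{Z}}

\begin{document}

\title[Derivations on cones over singular bases]{Derivation modules of
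finite projective dimension on cones over singular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A = A_0 \oplus A_1 \oplus \cdots$ be a finitely generated graded
domain over an algebraically closed field $k$ of characteristic zero. We
make no assumption on the ring $A_0$, and ask when $\der_k(A)$ has finite
projective dimension.

We prove that this happens only when $A$ is the symmetric algebra of a
graded projective $A_0$-module. Consequently, the Herzog--Vasconcelos
conjecture holds for $A$ if and only if it holds for $A_0$. In particular,
it holds whenever $\dim A_0 \le 2$, and it holds for the Rees algebra of
any non-zero, non-invertible ideal in an affine domain. The conjecture for
rings without a grading is not settled here.

We also solve the relative problem: if $A$ is normal, then
$\der_{A_0}(A)$ has finite projective dimension if and only if $A$ is the
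symmetric algebra of a graded projective $A_0$-module.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ denotes an algebraically closed field of characteristic
zero, and an \emph{affine domain} is a finitely generated $k$-algebra that
is an integral domain. When an affine domain $A$ is smooth, its module of
derivations
\[ \der_k(A) = \hmm_A(\Omega_{A/k}, A) \]
is projective. The converse statement is known as the Zariski--Lipman
conjecture, see Lipman \cite{li65}. Its homological companion, the
\emph{Herzog--Vasconcelos conjecture}, says that $\der_k(A)$ is projective
as soon as it has finite projective dimension, see Herzog \cite{he94},
Vasconcelos \cite{va85} and Jorge-P\'erez, Miranda-Neto \cite{jp-mn22}.

We study this conjecture for graded domains $A = \bigoplus_{n \ge 0} A_n$.
Geometrically, $\spec(A)$ is a family of weighted cones over the base
$\spec(A_0)$. We allow the base to have arbitrary singularities, and we
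allow the dimension of the cones to jump.

The closest earlier results concern the case $A_0 = k$. Hochster
\cite{ho77} proved that $A$ is then a polynomial ring if $\der_k(A)$ is
free. Herzog and Martsinkovsky \cite{he-ma93} related the syzygies of
$\der_k(A)$ to those of $k$ when $A$ is a complete intersection with an
isolated singularity, and their comparison shows that the projective
dimension is infinite for these rings. Our main result needs no hypothesis
on the base or on the singularities:

\begin{ithm} \label{t:A}
Let $A = \bigoplus_{n \ge 0} A_n$ be a graded affine domain. Then
$\der_k(A)$ has finite projective dimension over $A$ if and only if
\begin{enumerate}
\item $A \cong \sym_{A_0}(Q)$ for a finitely generated projective
$A_0$-module $Q$, graded in positive degrees, and
\item $\der_k(A_0)$ has finite projective dimension over $A_0$.
\end{enumerate}
In that case, $\der_k(A)$ is projective if and only if $\der_k(A_0)$ is
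projective.
\end{ithm}

This falls short of the full Herzog--Vasconcelos conjecture, since it says
nothing when $A = A_0$. What it shows is that a graded counterexample can
only arise by taking a vector bundle over a counterexample in degree zero.
It proves the conjecture for all graded affine domains with
$\dim A_0 \le 2$, and for all Rees algebras of non-zero, non-invertible
ideals. These rings need not be Cohen--Macaulay, and their singularities
need not be quasi-homogeneous.

One may pose the same problem for the derivations that are linear over a
subring. Relative forms of the Zariski--Lipman conjecture were studied for
complete intersection morphisms in K\"allstr\"om \cite{ka11}. For families
of cones, we obtain a complete answer:

\begin{ithm} \label{t:B}
Let $A = \bigoplus_{n \ge 0} A_n$ be a normal graded affine domain. Then
$\der_{A_0}(A)$ has finite projective dimension over $A$ if and only if
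$A \cong \sym_{A_0}(Q)$ with $Q$ as in theorem \ref{t:A}.
\end{ithm}

Both proofs turn on the Euler derivation $E$. A minimal generator of a
module of finite projective dimension cannot annihilate a non-zero morphism
out of the residue field in the derived category. We construct such a
morphism that is annihilated by $E$. Hence $E$ is not a minimal generator,
and a variable splits off.

The construction combines two known ideas. The first is that contraction
with $E$ makes the differential forms into an exact complex, see Naruki
\cite{na77} and Herzog, Martsinkovsky \cite{he-ma93}. The second is the use
of Grauert--Riemenschneider vanishing in place of the Cohen--Macaulay
property, which goes back to Roberts \cite{ro80}. The canonical forms on a
resolution of $\spec(A_0)$ link the two. They are numerous enough to detect
every point of the base, and they acquire no poles on $\spec(A)$, even along
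divisors that are mapped into the singular locus of the base.

\section{Notation and basic definitions} \label{s:def}

A \emph{graded} affine domain will always have the form
$A = \bigoplus_{n \ge 0} A_n$. We write $A_+$ for the ideal of elements of
positive degree, and regard $A_0$ both as a subring of $A$ and as the
quotient $A/A_+$. We put
\[ d = \dim A, \qquad f = \dim A_0, \qquad r = d - f. \]
A non-zero homogeneous element of positive degree is transcendental over
$A_0$, so $r = 0$ only when $A = A_0$. A \emph{vertex} of $A$ is a maximal
ideal containing $A_+$. The vertices correspond to the closed points of
$\spec(A_0)$. The \emph{Euler derivation} $E \in \der_{A_0}(A)$ is defined
by $E(a) = na$ for $a \in A_n$.

If $A$ is normal, then so is $A_0$. Indeed, a fraction of elements of $A_0$
that is integral over $A_0$ lies in $A$ and has degree zero.

For a normal affine domain $A$ of dimension $d$, we denote the dual of a
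module $M$ by $M^\vee$, and set
\[ \Omega^{[p]}_A = (\Omega^p_{A/k})^{\vee\vee}, \qquad
   \omega_A = \Omega^{[d]}_A. \]
Thus $\Omega^{[p]}_A$ consists of the rational $p$-forms that are regular
at all primes of height one. In the graded case, we also write
$\Omega^{[p]}_{A/A_0} = (\Omega^p_{A/A_0})^{\vee\vee}$. Contraction with $E$
on any of these modules of forms is denoted by $\iota$.

We write $\dc(A)$ for the derived category of $A$-modules, and $D_A$ for
the dualizing complex of $A$ relative to $k$. We need the following standard
facts, see Hartshorne \cite{ha66} and Koll\'ar, Mori \cite{ko-mo98}, section
5.5.
\begin{enumerate}
\item[(D1)] If $\pi: Z \to \spec(R)$ is proper, there is a trace morphism
$\mathbf R\Gamma(Z,D_Z) \to D_R$ that induces isomorphisms
$\hmm(M,D_Z) \cong \hmm_{\dc(R)}(\mathbf R\Gamma(Z,M), D_R)$ for bounded
complexes $M$ of coherent sheaves on $Z$. If $Z = \spec(S)$ is finite over
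$R$, then $D_S \cong \mathbf R\hmm_R(S,D_R)$.
\item[(D2)] If $A$ is a normal affine domain of dimension $d$, then
$H^i(D_A) = 0$ for $i < -d$ and $H^{-d}(D_A) \cong \omega_A$. This gives a
morphism $\omega_A[d] \to D_A$, which is an isomorphism if $A$ is smooth,
and $\hmm_{\dc(A)}(M[d],D_A) \cong \hmm_A(M,\omega_A)$ for every module
$M$.
\item[(D3)] If $A$ is a normal affine domain that is finite over a smooth
subring $P$, then the trace of rational forms maps $\omega_A$ into
$\omega_P$. It induces an isomorphism $\omega_A \cong \hmm_P(A,\omega_P)$,
given by $\eta \mapsto (a \mapsto \tr(a\eta))$.
\end{enumerate}

\section{Elementary consequences of finite projective dimension}

The three lemmas of this section make no use of a grading. The first two
are well known, and we include the short proofs.

\begin{lem} \label{l:normal}
An affine domain $A$ such that $\der_k(A)$ has finite projective dimension
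is normal.
\end{lem}
\begin{proof}
Let $\p$ be a prime with $\depth A_\p \le 1$. The module $\der_k(A)_\p$ is a
dual, so its depth is at least $\depth A_\p$. By the Auslander--Buchsbaum
formula, it is free. In characteristic zero, a local ring of a variety with
free derivation module is normal, see Lipman \cite{li65}. Therefore $A_\p$
is a field or a discrete valuation ring, and Serre's criterion applies.
\end{proof}

\begin{lem} \label{l:det}
Let $A$ be a normal affine domain, and let $\Omega$ be a finitely generated
$A$-module of rank $n \ge 1$ such that $\g = \Omega^\vee$ has finite
projective dimension. Then $L = (\bigwedge^n \Omega)^{\vee\vee}$ is
invertible, and contraction gives an isomorphism
$L \otimes_A \g \to (\bigwedge^{n-1} \Omega)^{\vee\vee}$.
\end{lem}
\begin{proof}
After localizing, we may assume that $\g$ has a finite free resolution. Let
$U$ be the open set where $\Omega$ is locally free modulo torsion. Its
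complement has codimension at least two. On $U$, the resolution is an exact
sequence of vector bundles, so $\det(\g|_U)$ is trivial. Hence $L|_U$ is
trivial, and the reflexive module $L$ is free. The contraction map is now a
map of reflexive modules that is bijective on $U$.
\end{proof}

Let $Y$ be an object of $\dc(A)$, and let $M$ be an $A$-module. An element
$v \in M$ defines a morphism $Y \to Y \lt_A M$. For a morphism $s$ with
target $Y$, we denote the composite by $s \otimes v$.

\begin{lem} \label{l:eval}
Let $\m$ be a maximal ideal in an affine domain $A$, and let $M$ be a
finitely generated $A$-module of finite projective dimension. Let
$s: A/\m \to Y$ be a non-zero morphism in $\dc(A)$. If $v \in M$ satisfies
$s \otimes v = 0$, then $v \in \m M$.
\end{lem}
\begin{proof}
Choose a K-injective complex $I$ representing $Y$, and a finite resolution
$G$ of $M$ by finitely generated projective modules. The complex
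$I \otimes_A G = \hmm_A(G^\vee,I)$ is K-injective and represents
$Y \lt_A M$. Moreover,
\[ \hmm_A(A/\m, I \otimes_A G) \cong \hmm_A(A/\m,I) \otimes_k G/\m G. \]
Under this isomorphism, $s \otimes v$ is the tensor product of the class of
$s$ with the class of $v$ in $H_0(G/\m G) = M/\m M$. By the K\"unneth
formula, the product vanishes only if one of the factors does.
\end{proof}

\section{Canonical forms on the base} \label{s:base}

In this section and the next, $A$ is a normal graded affine domain. We fix
a projective resolution of singularities $\pi: Z \to \spec(A_0)$ that is an
isomorphism over the smooth locus, and consider the $A_0$-module
\[ N = H^0(Z,\omega_Z) \subseteq \omega_{A_0}. \]
The theorem of Grauert and Riemenschneider states that
$H^i(Z,\omega_Z) = 0$ for $i > 0$, see \cite{gr-ri70} or \cite{ko-mo98},
corollary 2.68. Since $D_Z = \omega_Z[f]$, the trace in (D1) is therefore a
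morphism
\[ \gamma: N[f] \to D_{A_0}. \]

\begin{lem} \label{l:base}
The module $N$ has the following properties:
\begin{enumerate}
\item $\hmm_{\dc(A_0)}(N[f],D_{A_0})$ is a free $A_0$-module with basis
$\gamma$.
\item For each vertex $\m$, there is a morphism
$\sigma_\m: A/\m \to N[f]$ in $\dc(A_0)$ with $\gamma \sigma_\m \neq 0$.
\item Each $\alpha \in N$, considered as a rational $f$-form on $\spec(A)$,
belongs to $\Omega^{[f]}_A$.
\end{enumerate}
\end{lem}
\begin{proof}
The modules $N$ and $\omega_{A_0}$ agree on the smooth locus of the normal
variety $\spec(A_0)$, so $\hmm_{A_0}(N,\omega_{A_0}) = A_0$. By (D2), the
morphism $\gamma$ corresponds to an element of $A_0$. This element is a unit
on the smooth locus, hence a unit. This proves (1).

For (2), choose a closed point $z \in Z$ over the point given by $\m$. Since
$Z$ is smooth of dimension $f$, there is a non-zero morphism
$k(z) \to \omega_Z[f]$. Let $\sigma_\m$ be its image under
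$\mathbf R\Gamma(Z,-)$. Then $\gamma\sigma_\m$ is the morphism that
corresponds to it under (D1), and is therefore non-zero.

For (3), let $\p \subseteq A$ be a prime of height one. The discrete
valuation ring $A_\p$ contains $A_0$. By the valuative criterion of
properness, the dominant morphism $\spec(A_\p) \to \spec(A_0)$ lifts to $Z$.
The pullback of $\alpha$ is therefore regular at $\p$.
\end{proof}

We remark that the proof of (3) does not apply to arbitrary elements of
$\omega_{A_0}$, since these may have poles on $Z$. This is the reason for
working with $N$.

\section{The Euler complex}

We keep the notation of section \ref{s:base}, and assume that $r \ge 1$.
The \emph{Euler complex} of $A$ is the complex of $A$-modules
\[ K_A: \quad \cdots \xrightarrow{\iota} \Omega^2_{A/A_0}
   \xrightarrow{\iota} \Omega^1_{A/A_0} \xrightarrow{\iota} A, \]
with $\Omega^p_{A/A_0}$ in homological degree $p$.

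\begin{lem} \label{l:cartan}
The augmentation $K_A \to A_0$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The grading of $A$ induces an internal grading of $K_A$. The part of
internal degree zero is $A_0$, since $\Omega^1_{A/A_0}$ is generated in
positive degrees. On the part of internal degree $n > 0$, Cartan's formula
shows that $\mathrm{d}\iota + \iota\,\mathrm{d}$ is multiplication by $n$,
where $\mathrm{d}$ is the exterior derivative. This part is therefore exact.
\end{proof}

Put $L = \Omega^{[r]}_{A/A_0}$. Since $\Omega^{r+1}_{A/A_0}$ is a torsion
module, the natural map $\Omega^r_{A/A_0} \to L$ defines a map of complexes
$K_A \to L[r]$. Its composite with $\iota: L \to \Omega^{[r-1]}_{A/A_0}$ is
null-homotopic, by means of the natural map
$\Omega^{r-1}_{A/A_0} \to \Omega^{[r-1]}_{A/A_0}$. By lemma \ref{l:cartan},
we obtain a morphism in $\dc(A)$
\begin{equation} \label{e:theta}
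\theta: A_0 \to L[r] \quad \text{with} \quad \iota\,\theta = 0.
\end{equation}
Here and below, we omit shifts from the names of morphisms. Applying the
functor $N \lt_{A_0} -$ from $\dc(A)$ to itself gives
\[ \theta_N: N \to N \lt_{A_0} L[r], \]
where $A$ acts on the source through $A \to A_0$.

Next, we define $A$-linear maps
\[ \mu_p: N \otimes_{A_0} \Omega^{[p]}_{A/A_0} \to \Omega^{[p+f]}_A, \qquad
   \alpha \otimes \beta \mapsto \tilde\beta \wedge \alpha, \]
where $\tilde\beta$ is a rational $p$-form on $\spec(A)$ that lifts $\beta$.
The product does not depend on the lift, because $\alpha$ is a form of top
degree on the base. At a prime of height one, $\Omega^{[p]}_{A/A_0}$ is a
quotient of $\Omega^p_{A/k}$, so the lift can be chosen regular there. By
lemma \ref{l:base} (3), the product thus lies in $\Omega^{[p+f]}_A$.

Since $E$ kills $A_0$, we have $\iota\alpha = 0$ for $\alpha \in N$, and
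hence $\iota\mu_p = \mu_{p-1}(1 \otimes \iota)$. We also write $\mu_p$ for
the induced morphism on the derived tensor product. From (\ref{e:theta}), we
get
\begin{equation} \label{e:euler}
e_A = \mu_r \theta_N: N \to \omega_A[r] \quad \text{with} \quad
\iota\, e_A = 0.
\end{equation}

\begin{prop} \label{p:nonzero}
For each vertex $\m$, the composite
$e_A \sigma_\m: A/\m \to \omega_A[d]$ is non-zero in $\dc(A)$.
\end{prop}
\begin{proof}
Let $\bar e$ be the composite $N[f] \to \omega_A[d] \to D_A$. By (D1) for
the surjection $A \to A_0$ and lemma \ref{l:base} (1),
\[ \hmm_{\dc(A)}(N[f],D_A) \cong \hmm_{\dc(A_0)}(N[f],D_{A_0})
   = A_0 \gamma. \]
So $\bar e$ corresponds to $u\gamma$ for some $u \in A_0$, and
$\bar e \sigma_\m$ corresponds to $u\gamma\sigma_\m$. In view of lemma
\ref{l:base} (2), it suffices to prove that $u$ is a unit.

Let $V$ be the set of smooth points of $\spec(A_0)$ over which the fibre of
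$\spec(A)$ has dimension $r$. It is open, since $\proj(A)$ is proper over
$\spec(A_0)$. At a prime of $A_0$ of height at most one, the local ring is
regular and all the torsion free modules $A_n$ are free. The fibre there has
the same Hilbert function as the generic fibre, and so has dimension $r$.
Thus the complement of $V$ has codimension at least two. By the principal
ideal theorem, we only have to show that $u$ is a unit near each closed
point $x \in V$.

Choose homogeneous elements $y_1, \dots, y_r \in A_+$ that give a system of
parameters of the fibre over $x$. Their zero set in $\proj(A)$ has closed
image in $\spec(A_0)$, and this image does not contain $x$. All our
constructions commute with localization in $A_0$. We may therefore assume
that $A_0$ is smooth, so that $N = \omega_{A_0}$, and that $A$ is finite
over $P = A_0[y_1, \dots, y_r]$. By dimension, $P$ is a polynomial ring over
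$A_0$. Let $\nu$ be the rank of $A$ over $P$.

The complex $K_P$ is the Koszul complex of the sequence
$(\deg y_i)\,y_i$. Hence $N \otimes_{A_0} K_P$ is a projective resolution of
$N$ over $P$, and $\mu_r$ maps its last term isomorphically to $\omega_P$.
It follows that $e_P$ generates the $A_0$-module $\ext^r_P(N,\omega_P)$. The
natural map $K_P \to K_A$ is compatible with the augmentations and with the
maps $\mu_r$. So $e_A = j e_P$ in $\dc(P)$, where
$j: \omega_P \to \omega_A$ is the pullback of forms.

By (D1), the trace $D_A \to D_P = \omega_P[d]$ induces an isomorphism
\begin{equation} \label{e:adj}
\hmm_{\dc(A)}(N[f],D_A) \cong \ext^r_P(N,\omega_P).
\end{equation}
The composite $\omega_A[d] \to D_A \to \omega_P[d]$ corresponds to an
isomorphism $\omega_A \cong \hmm_P(A,\omega_P)$. Since
$\enm_A(\omega_A) = A$, it follows from (D3) that this composite has the
form $\eta \mapsto \tr(c\eta)$ for a unit $c$ of $A$. The units of a graded
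domain have degree zero, so $c \in A_0$. Therefore (\ref{e:adj}) sends
$\bar e$ to
\[ c \tr \circ j \circ e_P = c\,\nu\, e_P. \]
This is a generator, because $k$ has characteristic zero. Hence $\bar e$ is
a generator, and $u$ is a unit.
\end{proof}

\section{Derivations of graded algebras}

We now prove theorems \ref{t:A} and \ref{t:B}. The absolute and the relative
derivations are treated side by side.

\subsection{The Euler derivation}

The results of the preceding sections combine as follows.

\begin{prop} \label{p:euler}
Let $A$ be a normal graded affine domain, and let $\g$ be either $\der_k(A)$
or $\der_{A_0}(A)$. If $\g$ has finite projective dimension, then
$E \in \m\g$ for each vertex $\m$.
\end{prop}
\begin{proof}
We may assume that $r \ge 1$, since otherwise $E = 0$.

Suppose that $\g = \der_k(A)$. By lemma \ref{l:det}, the module $\omega_A$
is invertible and $\Omega^{[d-1]}_A \cong \omega_A \lt_A \g$. Under this
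isomorphism, $\iota$ is the map $\eta \mapsto \eta \otimes E$. The morphism
$s = e_A\sigma_\m$ is non-zero by proposition \ref{p:nonzero}, and
$s \otimes E = 0$ by (\ref{e:euler}). Lemma \ref{l:eval} gives
$E \in \m\g$.

Suppose that $\g = \der_{A_0}(A)$. Now lemma \ref{l:det} shows that $L$ is
invertible and that $\Omega^{[r-1]}_{A/A_0} \cong L \lt_A \g$. Thus
(\ref{e:theta}) says that $\theta \otimes E = 0$. Applying $N \lt_{A_0} -$,
we find that $\theta_N \otimes E = 0$. Consider
\[ s = \theta_N \sigma_\m: A/\m \to N \lt_{A_0} L[d]. \]
This morphism is non-zero, since $\mu_r s = e_A\sigma_\m$, and it satisfies
$s \otimes E = 0$. We conclude by lemma \ref{l:eval} again.
\end{proof}

\subsection{Splitting off a variable}

The next lemma is a graded form of a lemma of Zariski, see Lipman
\cite{li65}. When $A_0 = k$, a reduction of this kind appears in Hochster
\cite{ho77}.

\begin{lem} \label{l:slice}
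Let $A$ be a graded affine domain with $A_+ \neq 0$, and let $\m$ be a
vertex such that $E \in \m\der_k(A)$. Then there is an element
$g \in A_0 \setminus \m$ such that $A_g$ is a polynomial ring $B[y]$, where
$y$ is homogeneous of positive degree and $B$ is a graded affine domain with
$B_0 = (A_0)_g$.
\end{lem}
\begin{proof}
We have $\m^2 \cap A_+ = \m A_+$, and $\m A_+ \neq A_+$ by Nakayama's lemma.
So there is a homogeneous element $y \notin \m^2$ of some degree $w > 0$.
Write $E = \sum a_i \delta_i$ with $a_i \in \m$ and $\delta_i$ homogeneous
derivations. From $wy = \sum a_i \delta_i(y)$, we see that $g = \delta_i(y)$
lies outside $\m$ for some $i$. As $g$ is homogeneous, it has degree zero.
Thus $\delta_i$ has degree $-w$.

The derivation $\delta = \delta_i/g$ of $A_g$ has negative degree, so it is
locally nilpotent and kills $(A_0)_g$. It also satisfies $\delta(y) = 1$.
The slice theorem states that a $k$-algebra with such a derivation is the
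polynomial ring in $y$ over its kernel, see Freudenburg \cite{fr06},
chapter 1. The kernel $B$ of $\delta$ is graded, and it is finitely
generated since $B \cong A_g/(y)$.
\end{proof}

\subsection{The main theorem}

It remains to iterate the splitting.

\begin{thm} \label{t:main}
Let $A$ be a normal graded affine domain. If $\der_k(A)$ or
$\der_{A_0}(A)$ has finite projective dimension, then $Q = A_+/A_+^2$ is a
projective $A_0$-module, and $A \cong \sym_{A_0}(Q)$ as graded
$A_0$-algebras.
\end{thm}
\begin{proof}
We first show by induction on $r$ that, locally on $\spec(A_0)$, the algebra
$A$ is a polynomial ring over $A_0$ in $r$ homogeneous variables of positive
degree. There is nothing to prove for $r = 0$.

Let $r \ge 1$, and let $\m$ be a vertex. By proposition \ref{p:euler} and
lemma \ref{l:slice}, we have $A_g = B[y]$ for some
$g \in A_0 \setminus \m$. The ring $B$ is normal, since $B[y]$ is. For
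$R = k$ and for $R = B_0$,
\[ \der_R(B[y]) \cong \bigl(B[y] \otimes_B \der_R(B)\bigr) \oplus B[y]. \]
As $B[y]$ is faithfully flat over $B$, the hypothesis passes to $B$. The
induction hypothesis for $B$ now gives the claim near $\m$.

It follows that $Q$ is projective of rank $r$. A graded $A_0$-linear section
$Q \to A_+$ induces a surjection $\sym_{A_0}(Q) \to A$. Both rings are
affine domains of dimension $d$, so this is an isomorphism.
\end{proof}

\begin{proof}[Proof of theorems \ref{t:A} and \ref{t:B}]
Suppose that $A = \sym_{A_0}(Q)$ with $Q$ finitely generated and projective.
Then $\der_{A_0}(A) = \hmm_{A_0}(Q,A)$ is projective. Together with theorem
\ref{t:main}, this proves theorem \ref{t:B}.

For such an algebra $A$, the module $\der_k(A)$ is locally the direct sum of
$A \otimes_{A_0} \der_k(A_0)$ and a free module. By faithful flatness,
$\der_k(A)$ is projective, or of finite projective dimension, exactly when
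$\der_k(A_0)$ is. Theorem \ref{t:A} therefore follows from lemma
\ref{l:normal} and theorem \ref{t:main}.
\end{proof}

\section{The Herzog--Vasconcelos conjecture}

We finish by listing some classes of rings for which theorem \ref{t:A}
decides the conjecture, and by describing what is left open.

\begin{cor} \label{c:small}
Let $A$ be a graded affine domain such that $\der_k(A)$ has finite
projective dimension.
\begin{enumerate}
\item If $\dim A_0 \le 2$, then $\der_k(A)$ is projective.
\item If $\dim A_0 \le 1$, or if $A_0$ is smooth, then $A$ is smooth.
\end{enumerate}
\end{cor}
\begin{proof}
By theorem \ref{t:A}, $A$ is smooth over $A_0$ and $\der_k(A_0)$ has finite
projective dimension. By lemma \ref{l:normal}, $A_0$ is normal. This proves
(2). Over a normal ring of dimension at most two, a reflexive module of
finite projective dimension is projective, and this proves (1).
\end{proof}

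\begin{cor} \label{c:isolated}
Let $A$ be a graded affine domain with $A_+ \neq 0$. If some irreducible
component of the singular locus of $\spec(A)$ is contained in $V(A_+)$, then
$\pd_A \der_k(A) = \infty$. This applies in particular when a vertex is an
isolated singular point.
\end{cor}
\begin{proof}
If the projective dimension were finite, $\spec(A)$ would be a vector bundle
of positive rank over $\spec(A_0)$. Each component of its singular locus
would be a union of fibres, and could not lie in the zero section.
\end{proof}

The \emph{Rees algebra} of a finitely generated torsion free module $M$ over
an affine domain $R$ is the quotient of $\sym_R(M)$ by its $R$-torsion. For
an ideal $I$, this is the usual algebra $R[It]$.

\begin{cor} \label{c:rees}
Let $R$ be any affine domain, and let $A$ be the Rees algebra of a finitely
generated torsion free $R$-module $M$ that is not projective. Then
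$\pd_A \der_k(A) = \infty$.
\end{cor}
\begin{proof}
The ring $A$ is a graded affine domain with $A_0 = R$ and
$A_+/A_+^2 = M$, so condition (1) of theorem \ref{t:A} fails.
\end{proof}

The assumption on the characteristic cannot be dropped. In characteristic
$p$, the singular graded ring $k[x,y,z]/(z^p - xy)$ has a free derivation
module, with basis $\partial_z$ and $x\partial_x - y\partial_y$, see Lipman
\cite{li65}.

Our argument also depends on the absence of negative degrees. For a
$\z$-graded ring, the fixed locus is in general not a retract of
$\spec(A)$, and Cartan's formula gives no information about the invariant
forms. So lemma \ref{l:cartan} has no direct analogue. The conjecture for
all $\z$-graded domains is equivalent to the general conjecture, as the
rings $R[t,t^{-1}]$ show. The following intermediate problem has a negative
answer for non-negative gradings, by theorem \ref{t:A}, but we have not been
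able to decide it in general.

\begin{quest}
Let $A$ be an affine domain with a non-trivial $\z$-grading, and assume that
$\der_k(A)$ has finite projective dimension. Can the locus where
$\der_k(A)$ is not free have an isolated point?
\end{quest}

\end{document}
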